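\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ll}{\langle}
\newcommand{\Rr}{\rangle}
\newcommand{\var}{\mathrm{var}}

\begin{document}
\title[Exponential mixing of the 3D Navier--Stokes equations]
{A short proof of exponential mixing for the 3D stochastic Navier--Stokes
equations with mildly degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

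\begin{abstract}
We give a short, self-contained proof of the theorem of Albeverio, Debussche and Xu:
if the noise misses only finitely many Fourier modes, the 3D stochastic
Navier--Stokes equations have a Markov family of solutions which is strong Feller,
irreducible and exponentially mixing. Malliavin calculus and Kolmogorov equations
are replaced by one shear flow and one linear feedback.
\end{abstract}
\maketitle

\section{Introduction}

For the 3D stochastic Navier--Stokes equations with non-degenerate noise, Markov
solutions and their ergodic properties were obtained by means of Kolmogorov
equations in \cite{DPD03,DO06,Od07} and by Markov selection in \cite{FR08,R08}.
Both approaches were then extended to \emph{mildly degenerate} noise, which leaves
finitely many modes unforced. Romito and Xu \cite{RX11} showed that every Markov
selection is strong Feller and uniquely ergodic, and observed that exponential
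convergence follows from \cite{R08} under an almost sure energy inequality.
Albeverio, Debussche and Xu \cite{ADX} constructed a Markov family on $D(A)$ and
proved that it mixes exponentially in total variation. These two proofs, the only
ones we know, follow Eckmann and Hairer \cite{EH01} at the main step. They combine
a Bismut--Elworthy--Li formula for the high modes with Malliavin calculus for the
low ones, and so need Lie brackets, Norris' lemma, inverse moments of a Malliavin
matrix and bounds on second variations. A partial Malliavin matrix is also the tool
in the recent two-dimensional work \cite{CZ26}.

In this paper we prove the two main theorems of \cite{ADX} without any of these
tools. Let $\Pi$ be the projection onto the unforced modes and $B$ the
nonlinearity. We show that one high-frequency shear flow is a regular zero of the
quadratic map $\Pi B$, and that consequently the solution is almost surely at a
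regular point of this map at every positive time. Near a regular point, the high
modes of the difference of two solutions can be used to steer its low modes. An
explicit feedback, acting on the forced modes only, then makes the two solutions
meet at a prescribed time. A single energy inequality bounds both their distance
and the cost of the feedback, and Girsanov's theorem gives continuity of the
transition probabilities in total variation. The same shear flow gives
irreducibility. Continuity in space implies continuity in time, so that one
time-averaged compactness bound is enough both for the construction of the Markov
family and for Harris' argument. No result on the stochastic Navier--Stokes
equations is assumed.

Several of the ideas have earlier sources. Coupling by change of measure goes back
to \cite{ATW06}; it was applied to degenerate diffusions with a linear unforced
equation in \cite{GW12}, and adapted shifts give the strong Feller property for
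SPDEs in \cite{HM18}. Nonlinear unforced equations in finite dimension are treated
by Malliavin calculus in \cite{WZ13}, under a condition of which \eqref{e:coer}
below is a local version. Our feedback is of the prescribed-time type of
\cite{SWHK17}. Producing a force on some modes by a large field in other modes is
the principle of \cite{AS05,Sh07}, and a linearization around a large Euler flow is
used in \cite{Ne21}. The cutoff and the localization to short times are as in
\cite{CRK06,FR08,RX11}, the extraction of a Markov limit from equicontinuous
semigroups is as in \cite{DPD03,DO06}, and the last step is the proof of Harris'
theorem in \cite{HM11}. What we add is the shear flow lemma, the feedback coupling
built on it, and the resulting short route to the theorems.

Section \ref{s:pre} states the results and introduces the approximating equations.
Section \ref{s:cont} derives the key estimate, Theorem \ref{t:cont}, from two
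lemmas, which are proved in Section \ref{s:shear}. The main theorems are proved in
Section \ref{s:main}. Two routine compactness arguments are written out in the
appendix.

\section{Preliminaries and main results}\label{s:pre}

\subsection{Notation and assumptions}
Let $\T^3=(\R/2\pi\Z)^3$, let $H$ be the space of divergence-free fields in
$L^2(\T^3,\R^3)$ with zero mean, with norm $|\cdot|$ and inner product
$\Ll\cdot,\cdot\Rr$, and let $\mathcal P$ be the orthogonal projection onto $H$.
Put $A=-\mathcal P\Delta$ and
$$B(u,v)=\mathcal P[(u\cdot\nabla)v],\qquad B(u)=B(u,u),\qquad
\tilde B(u,v)=B(u,v)+B(v,u).$$
With the viscosity set to $1$ as in \cite{ADX}, the equation is
\begin{equation}\label{e:NS}
dX+[AX+B(X)]\,dt=Q\,dW_t,\qquad X(0)=x,
\end{equation}
where $W$ is a cylindrical Brownian motion on $H$ and $Q$ is a bounded operator.

We write $H_s=D(A^{s/2})$ and $|u|_s=|A^{s/2}u|$. The state space is $D(A)=H_2$,
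and its norm is denoted by $\|u\|=|Au|$. For a signed measure,
$\|\mu\|_\var=\sup_{|\phi|\le1}\int\phi\,d\mu$; the supremum may be restricted to
continuous $\phi$. Fix an integer $n_0\ge1$ and let
$\Lambda=\Z^3\cap[-n_0,n_0]^3$. Let $\Pi$ be the projection of $H$ onto the modes
in $\Lambda$, and $\Pi^\perp=Id-\Pi$.

\begin{assumption}\label{a:Q}
\leavevmode
\begin{itemize}
\item[(Q1)] $\mathrm{Tr}[A^{1+\sigma}QQ^*]<\infty$ for some $\sigma\in(0,1]$.
\item[(Q2)] There is a bounded operator $S:\Pi^\perp H_3\to H$ with $QS=Id$.
\end{itemize}
\end{assumption}

\begin{rem}
In \cite{ADX}, $Q$ is diagonal, vanishes on $\Pi H$ and satisfies the trace
condition, and $A^rQ$ is bounded and invertible on $\Pi^\perp H$ for some
$1<r<3/2$. Then (Q2) holds with $S=(A^rQ)^{-1}A^r$. Thus Assumption \ref{a:Q}
covers the setting of \cite{ADX}.
\end{rem}

We use the following textbook facts. First, $\Ll B(u),u\Rr=0$ for $u\in D(A)$, and
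\begin{equation}\label{e:heat}
|e^{-tA}u|_{s'}\le Ct^{-(s'-s)/2}|u|_s\qquad(s'\ge s).
\end{equation}
Since $B(u,v)=\mathcal P\,\mathrm{div}(u\otimes v)$, the Sobolev product rules give,
for $0<s<3/2$,
\begin{equation}\label{e:B}
|B(u,v)|_1\le C\|u\|\|v\|,\quad |B(u,v)|_{-3}\le C|u||v|,\quad
|B(u)|_{2s-5/2}\le C|u|_s^2.
\end{equation}
If $u(0)\in D(A)$ and $f\in L^2(0,T;H_1)$, the mild solution of $\dot u+Au=f$
belongs to $C([0,T];D(A))\cap L^2(0,T;H_3)$ and satisfies
\begin{equation}\label{e:lions}
\tfrac12\tfrac{d}{dt}\|u\|^2+|u|_3^2=\Ll A^{3/2}u,A^{1/2}f\Rr .
\end{equation}
Fix $0<\kappa<\min\{\sigma,1/5\}$. By (Q1), the Hilbert--Schmidt norm of
$A^{1+\kappa/2}e^{-tA}Q$ is $O(t^{-(1+\kappa-\sigma)/2})$. Hence, by the
factorization method \cite[\S5.3]{DPZ}, the Gaussian process
$$Z(t)=\int_0^te^{-(t-s)A}Q\,dW_s$$
has continuous paths in $H_{2+\kappa}$.

Finally, we use Girsanov's theorem \cite[Chapter 10]{DPZ} in this form. Let $h$ be
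progressively measurable in $H$ with $\int_0^T|h|^2dt\le c$ for a constant $c$, and
let $\mathcal G=\exp(-\int_0^T\Ll h,dW\Rr-\frac12\int_0^T|h|^2dt)$. Then
$W+\int_0^\cdot h\,dt$ is a cylindrical Brownian motion on $[0,T]$ under the
probability $\mathcal G\,d\PP$. Since $\E\mathcal G^2\le e^c$, we also have
\begin{equation}\label{e:gir}
\E|\mathcal G-1|\le(e^c-1)^{1/2}.
\end{equation}

\subsection{Main results}
A \emph{martingale solution} of \eqref{e:NS} is an adapted process $X$, on some
filtered probability space carrying a cylindrical Brownian motion $W$, whose paths
lie in $C([0,\infty);H_{-3})\cap L^\infty_{loc}([0,\infty);H)\cap
L^2_{loc}([0,\infty);H_1)$ and satisfy the integrated form of \eqref{e:NS} in
$H_{-3}$. Such paths are continuous in $H_{-s}$ for every $s>0$. The next
definition is the one used in \cite{DO06,ADX}.

\begin{defn}\label{d:markov}
For $x\in D(A)$, let $X(\cdot,x)$ be a process with law $\mathcal L_x$ on a
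probability space $(\Omega_x,\mathcal F_x,\PP_x)$. These processes form a
\emph{Markov family} if $x\mapsto\mathcal L_x$ is measurable and, for all
$x\in D(A)$ and all $t\ge0$,
\begin{enumerate}
\item $X(t,x)\in D(A)$ almost surely;
\item given $(X(s,x))_{s\le t}$, the conditional law of $X(t+\cdot,x)$ is
$\mathcal L_{X(t,x)}$.
\end{enumerate}
We write $P_t(x,\cdot)$ for the law of $X(t,x)$, and $P_t$, $P_t^*$ for the
corresponding semigroups on functions and on measures.
\end{defn}

The following are Theorems 2.4 and 2.5 of \cite{ADX}. Assumption \ref{a:Q} is in
force throughout.

\begin{thm}\label{t:main1}
Equation \eqref{e:NS} has a Markov family of martingale solutions
$(X(\cdot,x))_{x\in D(A)}$ whose semigroup is stochastically continuous: for
$\phi\in C_b(D(A))$ and $x\in D(A)$, the map $t\mapsto P_t\phi(x)$ is continuous on
$[0,\infty)$.
\end{thm}

\begin{thm}\label{t:main2}
This semigroup is strong Feller and irreducible on $D(A)$ at every time $t>0$. It
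has exactly one invariant probability measure $\nu$ on $D(A)$. There are $C,c>0$,
depending on $Q$, such that for every probability measure $\mu$ on $D(A)$ and every
$t\ge0$,
\begin{equation}\label{e:mix}
\|P_t^*\mu-\nu\|_\var\le Ce^{-ct}\Big(1+\int|x|^2\mu(dx)\Big).
\end{equation}
\end{thm}

Our family is a limit of cutoff equations, while that of \cite{ADX} is a limit of
Galerkin approximations. Neither theorem refers to the approximation scheme, and we
do not claim that the two families coincide.

\subsection{Cutoff approximation}
For an integer $m\ge1$ let
$$B_m(u)=\min\{1,(m+1-\|u\|)^+\}\,B(u).$$
By \eqref{e:B}, $B_m:D(A)\to H_1$ is bounded and globally Lipschitz. By
\eqref{e:heat} and the contraction principle, for $x\in D(A)$ and
$z\in C([0,T];D(A))$ the equation
\begin{equation}\label{e:mild}
u(t)=e^{-tA}x-\int_0^te^{-(t-s)A}B_m(u(s))\,ds+z(t)
\end{equation}
has a unique solution $u=\Phi_m(x,z)\in C([0,T];D(A))$, and
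\begin{equation}\label{e:lip}
\sup_{[0,T]}\|\Phi_m(x,z)-\Phi_m(x',z')\|\le
C_{m,T}\Big(\|x-x'\|+\sup_{[0,T]}\|z-z'\|\Big).
\end{equation}
Thus $X_m(\cdot,x)=\Phi_m(x,Z)$, which solves \eqref{e:NS} with $B_m$ in place of
$B$, is a Feller Markov process on $D(A)$. Its transition probabilities are denoted
by $P^m_t(x,\cdot)$. By uniqueness,
\begin{equation}\label{e:same}
\sup_{[0,T]}\|X_m(\cdot,x)\|\le m\quad\Longrightarrow\quad
X_{m'}(\cdot,x)=X_m(\cdot,x)\text{ on }[0,T]\text{ for all }m'\ge m.
\end{equation}
Applying this with the least $m\ge\|x\|+1$ and using the continuity of paths, we
get for every $\delta>0$
\begin{equation}\label{e:short}
\lim_{T\to0}\ \sup_{m\ge\|x\|+1}\PP\Big(\sup_{[0,T]}\|X_m(\cdot,x)-x\|\ge\delta\Big)=0.
\end{equation}
Let $q=\mathrm{Tr}[QQ^*]$. Since $\Ll B_m(u),u\Rr=0$, It\^o's formula gives
$d|X_m|^2+2|X_m|_1^2dt=q\,dt+2\Ll X_m,Q\,dW\Rr$. By the inequalities of Poincar\'e
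and Doob, uniformly in $m$,
\begin{gather}
\E|X_m(t,x)|^2\le e^{-2t}|x|^2+q,\label{e:lyap}\\
\E\Big[\sup_{[0,T]}|X_m(\cdot,x)|^2+\int_0^T|X_m(t,x)|_1^2dt\Big]\le C_T(1+|x|^2).
\label{e:energy}
\end{gather}
The next lemma combines \eqref{e:energy} with parabolic smoothing; bounds of this
kind appear in \cite{DPD03,R08}. Its proof is in Section \ref{ss:occ}.

\begin{lem}\label{l:occ}
Given $T,r,\e>0$, there is a compact set $\K\subset D(A)$ such that
$\int_0^TP^m_t(x,\K^c)\,dt\le\e$ for all $m$ and all $x\in D(A)$ with $|x|\le r$.
\end{lem}

\section{Continuity estimate for the semigroups $P^m_t$}\label{s:cont}

The following theorem takes the place of the gradient estimates of \cite{ADX,RX11}.

\begin{thm}\label{t:cont}
For every $t>0$ and $x\in D(A)$,
$$\lim_{(s,y)\to(t,x)}\ \sup_{m\ge\|x\|+2}\|P^m_s(y,\cdot)-P^m_t(x,\cdot)\|_\var=0 .$$
\end{thm}

Put $J=3n_0+1$ and define the shear flow
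$$a(\xi)=\alpha\cos(j\cdot\xi),\qquad j=(J,-1,0),\qquad\alpha=(1,J,J^2).$$
Let $E$ and $F$ be the finite-dimensional subspaces of $H$ formed by the fields
with Fourier support in $\{\pm j\}+\Lambda$ and in $\{\pm j\}+\Lambda+\Lambda$
respectively. Since $J>3n_0$, we have $a\in E\subset F\subset\Pi^\perp H$. We call
$x\in D(A)$ \emph{regular} if the linear map
$$M_x:E\to\Pi H,\qquad M_xf=\Pi\tilde B(x,f),$$
is onto. The proof of Theorem \ref{t:cont} rests on two lemmas, proved in Section
\ref{s:shear}.

\begin{lem}\label{l:reg}
\leavevmode
\begin{enumerate}
\item The field $a$ is regular, and $B(a)=0$.
\item For all $m\ge1$, $t>0$ and $x\in D(A)$, $X_m(t,x)$ is almost surely regular.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:feed}
Let $x$ be regular. There are a linear map $R:\Pi H\to E$ and constants
$\delta,T_0\in(0,1]$ and $N,C>0$ with the following property. For
$0<\tau\le T\le T_0$, put
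$$\lambda(t)=\frac1{T-t},\qquad
K_t\rho=N\lambda(t)\big(\Pi^\perp\rho-\lambda(t)R\Pi\rho\big).$$
If $b,\rho\in C([0,\tau);D(A))$ satisfy $\|b(t)-x\|\le\delta$ and, in the mild
sense,
\begin{equation}\label{e:rho}
\dot\rho+A\rho+\tilde B(b,\rho)=-K_t\rho,
\end{equation}
then for all $t<\tau$
\begin{equation}\label{e:feed}
\frac{\|\rho(t)\|^2}{(T-t)^2}+\int_0^t|K_s\rho(s)|_3^2\,ds\le CT^{-4}\|\rho(0)\|^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Let $d^m_t(x,y)=\|P^m_t(x,\cdot)-P^m_t(y,\cdot)\|_\var$. This is nonincreasing in
$t$. It is lower semicontinuous in $(x,y)$, hence measurable.

\emph{Step 1. If $x$ is regular and $t>0$, then
$\sup_{m\ge\|x\|+1}d^m_t(x,y)\to0$ as $y\to x$.}
Take the objects given by Lemma \ref{l:feed}. Fix $T\le\min\{t,T_0\}$ and
$m\ge\|x\|+1$, and let $\|y-x\|<\delta$. Write $X=X_m(\cdot,x)$, and let $Y$ solve
$$dY+[AY+B_m(Y)]\,dt=Q\,dW_t-K_t(Y-X)\,dt,\qquad Y(0)=y,$$
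on $[0,T)$. The operators $K_t$ are bounded on $D(A)$, locally uniformly in $t<T$,
so the contraction principle gives a unique continuous adapted solution. Let $\tau$
be the first time at which $X$ or $Y$ is at distance $\delta$ from $x$, with
$\tau=T$ if there is no such time in $[0,T)$.

Put $\rho=Y-X$ and $b=(X+Y)/2$. Before $\tau$ the cutoff is inactive, and
$B(Y)-B(X)=\tilde B(b,\rho)$. So \eqref{e:rho} holds, and therefore so does
\eqref{e:feed}. Since $K_t$ takes values in $\Pi^\perp H$, we can define
$h(s)=-1_{\{s<\tau\}}SK_s\rho(s)$ for almost every $s$, and
$$\int_0^T|h|^2ds\le c(y):=CT^{-4}\|y-x\|^2,$$
where $C$ depends only on $x$ and $Q$. Let
$$\tilde Y=\Phi_m\Big(y,\ Z+\int_0^\cdot e^{-(\cdot-s)A}Qh(s)\,ds\Big)
\in C([0,T];D(A)).$$
By uniqueness, $\tilde Y=Y$ on $[0,\tau)$. By Girsanov's theorem, $\tilde Y(T)$ has
law $P^m_T(y,\cdot)$ under $\mathcal G\,d\PP$.

If $\|y-x\|$ is small enough, independently of $m$, then \eqref{e:feed} gives
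$\|\rho\|\le\delta/2$ on $[0,\tau)$. On the event
$\{\sup_{[0,T]}\|X-x\|<\delta/2\}$ we then have $\tau=T$, and letting the time tend
to $T$ in \eqref{e:feed} gives $\tilde Y(T)=X(T)$. For $|\phi|\le1$,
$$P^m_T\phi(y)-P^m_T\phi(x)=\E\big[(\mathcal G-1)\phi(\tilde Y(T))\big]
+\E\big[\phi(\tilde Y(T))-\phi(X(T))\big].$$
Hence, by \eqref{e:gir},
$$d^m_t(x,y)\le d^m_T(x,y)\le(e^{c(y)}-1)^{1/2}
+2\,\PP\Big(\sup_{[0,T]}\|X_m(\cdot,x)-x\|\ge\delta/2\Big).$$
Take the supremum over $m$, let $y\to x$, and then let $T\to0$ using
\eqref{e:short}.

\emph{Step 2. For every $x$ and $t>0$, $\sup_{m\ge\|x\|+2}d^m_t(x,y)\to0$ as
$y\to x$.}
Let $n$ be the least integer with $n\ge\|x\|+2$. For $0<s<t$ let
$\Gamma_s=\{\sup_{[0,s]}\|X_n(\cdot,x)-x\|<1\}$. If $y$ is close to $x$, then by
\eqref{e:lip} both $X_n(\cdot,x)$ and $X_n(\cdot,y)$ have norm at most $n$ on
$[0,s]$ whenever $\Gamma_s$ occurs. By \eqref{e:same} and the Markov property,
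$$\sup_{m\ge n}d^m_t(x,y)\le2\,\PP(\Gamma_s^c)
+\E\Big[1_{\Gamma_s}\sup_{m\ge n}d^m_{t-s}\big(X_n(s,x),X_n(s,y)\big)\Big].$$
On $\Gamma_s$ the point $X_n(s,x)$ has norm at most $n-1$, and by Lemma \ref{l:reg}
it is almost surely regular. By \eqref{e:lip}, Step 1 and dominated convergence,
the expectation tends to $0$ as $y\to x$. Now let $s\to0$.

\emph{Step 3. Continuity in time.}
For $s\ge t/2$ and $r\ge0$ we have $d^m_s(x,y)\le d^m_{t/2}(x,y)$ and, by the
Markov property,
$$\|P^m_{s+r}(x,\cdot)-P^m_s(x,\cdot)\|_\var\le\E\,d^m_{t/2}\big(x,X_m(r,x)\big).$$
By Step 2 and \eqref{e:short}, the right side tends to $0$ as $r\to0$, uniformly in
$m\ge\|x\|+2$. The triangle inequality completes the proof.
\end{proof}

\section{Shear flow and feedback control}\label{s:shear}

\subsection{Regular points and proof of Lemma \ref{l:reg}}
(1) Since $\alpha\cdot j=0$, we have $a\in H$ and $B(a)=0$. Moreover
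\begin{equation}\label{e:alpha}
\alpha\cdot k=k_1+Jk_2+J^2k_3\ne0\qquad\text{for }k\in\Lambda\setminus\{0\},
\end{equation}
because $|k_i|<J$. Let $\ell\in\Pi H$ be orthogonal to the range of $M_a$.
Integrating by parts, we find for all $f\in E$
$$0=\Ll\tilde B(a,f),\ell\Rr=-\int_{\T^3}f\cdot g\,\cos(j\cdot\xi)\,d\xi,\qquad
g=(\alpha\cdot\nabla)\ell+\nabla(\alpha\cdot\ell).$$
The field $\mathcal P[g\cos(j\cdot\xi)]$ belongs to $E$, so it vanishes.

Let $k\in\Lambda\setminus\{0\}$. The sets $\Lambda+j$ and $\Lambda-j$ are disjoint,
so the Fourier coefficients of $g\cos(j\cdot\xi)$ at $k+j$ and at $k-j$ both equal
$\hat g_k/2$. Hence $\hat g_k$ is a complex multiple of $k+j$ and also of $k-j$. By
\eqref{e:alpha} and $\alpha\cdot j=0$, the vectors $k$ and $j$ are linearly
independent. Therefore
$$0=-i\hat g_k=(\alpha\cdot k)\hat\ell_k+(\alpha\cdot\hat\ell_k)k.$$
The two terms are orthogonal, since $k\cdot\hat\ell_k=0$. So both vanish, and
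$\hat\ell_k=0$ by \eqref{e:alpha}. Thus $\ell=0$ and $M_a$ is onto.

(2) Let $\Pi_F$ be the orthogonal projection onto $F$. The map $M_x$ depends only
on $\Pi_Fx$, because a mode in $\{\pm j\}+\Lambda$ can be carried into $\Lambda$
only by a mode in $\{\pm j\}+\Lambda+\Lambda$. Hence $x$ is regular if and only if
the polynomial $y\mapsto\det(M_yM_y^*)$ on $F$ is nonzero at $\Pi_Fx$. This
polynomial is nonzero at $a$, so its zero set is Lebesgue negligible.

It remains to see that $\Pi_FX_m(t,x)$ has a density. The process
$h=-S\Pi_FB_m(X_m)$ is bounded, and with $\tilde W=W+\int_0^\cdot h\,ds$ we have
$$d\,\Pi_FX_m+A\Pi_FX_m\,dt=\Pi_FQ\,d\tilde W_t .$$
By (Q2), $\Pi_FQ$ maps $H$ onto $F$. So under the equivalent measure
$\mathcal G\,d\PP$, the vector $\Pi_FX_m(t,x)$ is a non-degenerate Gaussian in $F$.
\qed

\subsection{Proof of Lemma \ref{l:feed}}
Since $M_x$ is onto, we can choose $R$ with $M_xR=5\,Id$. By \eqref{e:B} there is
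$\delta\in(0,1]$ such that
\begin{equation}\label{e:coer}
\Ll\tilde B(b,Rw),w\Rr\ge4|w|^2\qquad\text{for }w\in\Pi H,\ \|b-x\|\le\delta .
\end{equation}
The feedback pushes $\Pi^\perp\rho$ towards $\lambda R\Pi\rho$, and by
\eqref{e:coer} this value damps the low modes at a rate proportional to $\lambda$.
Accordingly, set
$$w=\lambda\Pi\rho,\qquad v=\Pi^\perp\rho-Rw,\qquad V=|w|^2+\|v\|^2 .$$
Then $\rho=\lambda^{-1}w+Rw+v$ and $K_t\rho=N\lambda v$. Since
$\dot\lambda=\lambda^2$, equation \eqref{e:rho} becomes
\begin{align}
\dot w+Aw&=\lambda w-\lambda\Pi\tilde B(b,\rho),\label{e:w}\\
\dot v+Av&=-N\lambda v-\Pi^\perp\tilde B(b,\rho)-(ARw+R\dot w).\label{e:v}
\end{align}
In the estimates below, $C$ and $C_1\ge1$ do not depend on $N$, $T$, $\tau$ or $b$.
We have $\lambda\ge1$, and all norms on $\Pi H$ and on $E$ are equivalent. So
\eqref{e:B} and \eqref{e:w} give
$$\|\rho\|+|\tilde B(b,\rho)|_1\le CV^{1/2},\qquad
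\|ARw+R\dot w\|\le C\lambda V^{1/2}.$$
Multiply \eqref{e:w} by $w$, substitute $\lambda\rho=w+\lambda Rw+\lambda v$ and
use \eqref{e:coer}. Apply \eqref{e:lions} to \eqref{e:v}. This yields
\begin{align*}
\tfrac12\tfrac d{dt}|w|^2&\le-3\lambda|w|^2+CV+C\lambda\|v\|V^{1/2},\\
\tfrac12\tfrac d{dt}\|v\|^2+|v|_3^2&\le-N\lambda\|v\|^2+C|v|_3V^{1/2}
+C\lambda\|v\|V^{1/2}.
\end{align*}
Adding and using Young's inequality, we obtain
$$\tfrac12\dot V+\tfrac12|v|_3^2\le-3\lambda|w|^2-(N-C_1)\lambda\|v\|^2
+(\lambda+C_1)V .$$
Choose $N=C_1+3$ and $T_0=1/C_1$, so that $\lambda\ge C_1$. Then
$\dot V+|v|_3^2\le-2\lambda V$, that is,
$$\frac d{dt}(\lambda^2V)+\lambda^2|v|_3^2\le0 .$$
Integrating, and using $\lambda(0)^2V(0)\le CT^{-4}\|\rho(0)\|^2$, we get
\eqref{e:feed}.
\qed

\section{Proof of the main theorems}\label{s:main}

\subsection{Convergence of the transition probabilities}

\begin{prop}\label{p:limit}
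There are probability measures $P_t(x,\cdot)$ on $D(A)$, for $t>0$ and $x\in D(A)$,
and a single subsequence of indices $m$ along which the following hold.
\begin{enumerate}
\item $P^m_t(x,\cdot)\to P_t(x,\cdot)$ weakly on $D(A)$ for all $t>0$, $x\in D(A)$.
\item The map $(t,x)\mapsto P_t(x,\cdot)$ is continuous in total variation on
$(0,\infty)\times D(A)$.
\item For $0<t_1<\dots<t_n$ and $\phi_1,\dots,\phi_n\in C_b(D(A))$,
$$\E\prod_{i=1}^n\phi_i(X_m(t_i,x))\to
P_{t_1}\big(\phi_1P_{t_2-t_1}(\phi_2\cdots P_{t_n-t_{n-1}}\phi_n)\big)(x).$$
In particular $P_{t+s}=P_tP_s$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $(P^m_t(x,\cdot))_m$ is tight on $D(A)$ for every $t>0$. Given
$\e>0$, Theorem \ref{t:cont} provides $r>0$ such that
$\|P^m_s(x,\cdot)-P^m_t(x,\cdot)\|_\var\le\e$ for $s\in[t,t+r]$ and $m\ge\|x\|+2$.
Lemma \ref{l:occ} provides a compact set $\K$ with
$\int_0^{t+r}P^m_s(x,\K^c)\,ds\le\e r$. Averaging over $s\in[t,t+r]$ gives
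$P^m_t(x,\K^c)\le2\e$ for these $m$. The other indices are finite in number.

By a diagonal argument, choose a subsequence along which $P^m_t(x,\cdot)$ converges
weakly for all $(t,x)$ in a countable dense subset of $(0,\infty)\times D(A)$. By
Theorem \ref{t:cont}, $P^m_t\phi(x)$ is then a Cauchy sequence for every $(t,x)$
and every $\phi\in C_b(D(A))$. Together with tightness, this proves (1). Statement
(2) follows from Theorem \ref{t:cont}, since the total variation norm is lower
semicontinuous under weak convergence.

For (3), let $\psi_m\in C_b(D(A))$ be uniformly bounded and converge to
$\psi\in C_b(D(A))$ uniformly on compact sets. By tightness and (1),
$P^m_t\psi_m\to P_t\psi$ pointwise. By Theorem \ref{t:cont}, this convergence is
again uniform on compact sets. Now (3) follows by induction from the Markov
property of $X_m$.
\end{proof}

From now on $m$ runs through this subsequence, and $P_0=Id$.

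\subsection{Proof of Theorem \ref{t:main1}}
The next lemma is the usual compactness method \cite{FG95}. It is proved in Section
\ref{ss:mart}.

\begin{lem}\label{l:mart}
For each $x\in D(A)$, a further subsequence of $X_m(\cdot,x)$ converges in law in
$C([0,\infty);H_{-3})$ to a martingale solution $X(\cdot,x)$ of \eqref{e:NS}.
\end{lem}

The space $D(A)$ is a Borel subset of $H_{-3}$, and the two topologies give it the
same Borel sets. Take $\phi_i\in C_b(H_{-3})$ in Proposition \ref{p:limit}(3). We
see that the finite-dimensional distributions of $X(\cdot,x)$ are those of a Markov
process on $D(A)$ started at $x$ with transition probabilities $P_t$. This gives
(1) and (2) of Definition \ref{d:markov}. These distributions are measurable in
$x$, hence so is $\mathcal L_x$, by a monotone class argument.

Continuity of $t\mapsto P_t\phi(x)$ at $t>0$ follows from Proposition
\ref{p:limit}(2). For $t=0$, note that
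$$P_t\big(x,\{y:\|y-x\|>\delta\}\big)\le\liminf_m\PP\big(\|X_m(t,x)-x\|>\delta\big),$$
which tends to $0$ as $t\to0$ by \eqref{e:short}.
\qed

\subsection{Proof of Theorem \ref{t:main2}}
The strong Feller property is contained in Proposition \ref{p:limit}(2). We next
prove irreducibility.

\begin{prop}\label{p:irr}
For all $T>0$, $x,y\in D(A)$ and $\delta\in(0,1]$, we have
$P_T(x,\{y':\|y'-y\|\le\delta\})>0$.
\end{prop}

\begin{proof}
Let $\gamma(t)=x+t(y-x)/T$ and $p=-\Pi(\dot\gamma+A\gamma)$. We first find a
continuous function $f:[0,T]\to E$ such that
\begin{equation}\label{e:f}
\Pi B(\gamma(t)+f(t))=p(t).
\end{equation}
By Lemma \ref{l:reg}(1), $B(a)=0$ and $M_aR=Id$ for some linear $R:\Pi H\to E$. The
implicit function theorem gives a continuous $\Pi H$-valued map $\Psi$, defined
near $0$ in $D(A)\times\Pi H$, with $\Pi B(a+\zeta+R\Psi(\zeta,w))=w$. Since $B$ is
quadratic, $f=L\big(a+R\Psi(\gamma/L,p/L^2)\big)$ solves \eqref{e:f} when $L$ is
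large.

Fix an integer $n\ge\sup\|\gamma\|+\sup\|f\|+1$. Let $\chi:[0,T]\to[0,1]$ be
continuous, equal to $0$ at both endpoints and to $1$ on $[\e,T-\e]$. Put
$$u=\gamma+\chi f,\qquad z(t)=u(t)-e^{-tA}x+\int_0^te^{-(t-s)A}B(u(s))\,ds .$$
Then $z\in C([0,T];D(A))$, $z(0)=0$, $u=\Phi_n(x,z)$ and $u(T)=y$. Since
$\Pi u=\Pi\gamma$,
$$\Pi z(t)=\int_0^te^{-(t-s)A}\big[\Pi B(u(s))-p(s)\big]ds .$$
The bracket is bounded uniformly in $\e$, and by \eqref{e:f} it vanishes on
$[\e,T-\e]$. As $n$ does not depend on $\e$, we can fix $\e$ so that
$C_{n,T}\sup\|\Pi z\|\le\delta/2$, where $C_{n,T}$ is the constant in \eqref{e:lip}.

We claim that $\Pi^\perp z$ lies in the support of the law of $Z$ on
$C([0,T];D(A))$. It is a uniform limit of $C^1$ paths $z'$ in $\Pi^\perp H$ which
have finitely many modes and start at $0$. Each of these has the form
$z'=\int_0^\cdot e^{-(\cdot-s)A}Qh\,ds$ with $h=S(\dot z'+Az')$. By Girsanov's
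theorem, $Z-z'$ and $Z$ have equivalent laws. A centred Gaussian measure on a
separable Banach space charges every ball about $0$, and the claim follows.

So the event $\Gamma=\{C_{n,T}\sup\|Z-\Pi^\perp z\|\le\delta/2\}$ has positive
probability. On $\Gamma$, \eqref{e:lip} gives
$\sup\|X_n(\cdot,x)-u\|\le\delta$, and hence $\sup\|X_n(\cdot,x)\|\le n$. By
\eqref{e:same}, $\|X_m(T,x)-y\|\le\delta$ on $\Gamma$ for all $m\ge n$. The ball is
closed, so its measure under the weak limit $P_T(x,\cdot)$ is at least
$\PP(\Gamma)$.
\end{proof}

\begin{lem}\label{l:small}
There is $\eta\in(0,1)$ such that $\|P_3(x,\cdot)-P_3(y,\cdot)\|_\var\le2-\eta$ for
all $x,y\in D(A)$ with $|x|^2,|y|^2\le8q$.
\end{lem}

\begin{proof}
By Proposition \ref{p:limit}(2), there is a ball $O\subset D(A)$ such that
$\|P_1(z,\cdot)-P_1(z',\cdot)\|_\var\le1$ for $z,z'\in O$. By Lemma \ref{l:occ},
weak convergence and Fatou's lemma, there is a compact set $\K$ with
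$\int_0^1P_s(x,\K)\,ds\ge1/2$ whenever $|x|^2\le8q$. The function $P_t(z,O)$ is
continuous and positive on $[1,2]\times\K$, by Propositions \ref{p:limit} and
\ref{p:irr}. Call its minimum $2\eta$. Then
$$P_2(x,O)\ge\int_0^1\!\!\int_\K P_s(x,dz)\,P_{2-s}(z,O)\,ds\ge\eta .$$
Thus $P_2(x,\cdot)$ and $P_2(y,\cdot)$ each dominate $\eta$ times a probability
measure on $O$. Applying $P_1^*$ gives
$\|P_3(x,\cdot)-P_3(y,\cdot)\|_\var\le\eta+2(1-\eta)$.
\end{proof}

We conclude with the argument of \cite{HM11}. Put $\beta=\eta/(4q)$ and
$\|\mu\|_\beta=\int(1+\beta|x|^2)\,|\mu|(dx)$. The bound \eqref{e:lyap} passes to
$P_t$ by weak convergence. Hence, with $\Sigma=|x|^2+|y|^2$,
$$\|P_3(x,\cdot)-P_3(y,\cdot)\|_\beta\le\|P_3(x,\cdot)-P_3(y,\cdot)\|_\var
+\tfrac14\beta\Sigma+\tfrac12\eta .$$
If $\Sigma\le8q$, we use Lemma \ref{l:small}. If $\Sigma>8q$, we use
$\eta\le\frac12\beta\Sigma$ and the trivial bound $2$. In both cases
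$$\|P_3(x,\cdot)-P_3(y,\cdot)\|_\beta\le2-\tfrac12\eta+\tfrac34\beta\Sigma
\le\big(1-\tfrac\eta4\big)(2+\beta\Sigma).$$
Let $\mu_1,\mu_2$ be probability measures on $D(A)$ with finite norm
$\|\cdot\|_\beta$. Write $\mu_1-\mu_2=\theta(\mu_+-\mu_-)$, where $\theta\ge0$ and
$\mu_\pm$ are mutually singular probability measures. Integrating the last
inequality against $\theta\,\mu_+\otimes\mu_-$ gives
$$\|P_3^*\mu_1-P_3^*\mu_2\|_\beta\le\big(1-\tfrac\eta4\big)\|\mu_1-\mu_2\|_\beta .$$
Such probability measures form a complete metric space, which every $P_t^*$
preserves. So $P_3^*$ has a unique fixed point $\nu$ in it. Since $P_t^*\nu$ is
also a fixed point, $\nu$ is invariant. For $3n\le t<3n+3$,
$$\|P_t^*\mu-\nu\|_\var\le\|P_{3n}^*\mu-\nu\|_\beta
\le\big(1-\tfrac\eta4\big)^n\big(\|\mu\|_\beta+\|\nu\|_\beta\big),$$
which is \eqref{e:mix}. Finally, if $\mu$ is any invariant probability measure on
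$D(A)$, then $\|\mu-\nu\|_\var\le\int\|P_t(x,\cdot)-\nu\|_\var\,\mu(dx)$. This
tends to $0$ by dominated convergence, so $\mu=\nu$.
\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:occ}}\label{ss:occ}
Let $u=\Phi_m(y,z)$, where $|y|_1\le L$, $z(0)=0$ and
$\sup_{[0,1]}|z|_{2+\kappa}\le L$. The bounds \eqref{e:B} on $B(u)$ hold for
$B_m(u)$ uniformly in $m$. Taking $s=1$ there, we get from \eqref{e:mild} and
\eqref{e:heat}
$$|u(t)|_1\le2L+C_0t^{1/4}\sup_{[0,t]}|u|_1^2\qquad(t\le1).$$
Let $\tau\in(0,1]$ satisfy $9C_0L\tau^{1/4}<1$. By continuity, $|u|_1\le3L$ on
$[0,\tau]$, so $B_m(u)$ is bounded in $H_{-1/2}$ there.

We now use twice that $e^{-tA}$ gains $19/10$ derivatives with the integrable
factor $t^{-19/20}$. First, \eqref{e:mild} bounds $u$ in $H_{7/5}$ on
$[\tau/2,\tau]$. By \eqref{e:B} with $s=7/5$, $B_m(u)$ is then bounded in
$H_{3/10}$ on this interval. Second, \eqref{e:mild} restarted at time $\tau/2$
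bounds $u(\tau)-z(\tau)$ in $H_{11/5}$. Hence $u(\tau)$ lies in a closed ball $\K$
of $H_{2+\kappa}$ which depends only on $L$ and $\tau$. This ball is compact in
$D(A)$.

By the Markov property,
$$P^m_{t+\tau}(x,\K^c)\le\PP\big(|X_m(t,x)|_1>L\big)
+\PP\Big(\sup_{[0,1]}|Z|_{2+\kappa}>L\Big).$$
Integrating in $t$ and using \eqref{e:energy}, we obtain for $|x|\le r$
$$\int_0^TP^m_t(x,\K^c)\,dt\le\tau+\frac{C_T(1+r^2)}{L^2}
+T\,\PP\Big(\sup_{[0,1]}|Z|_{2+\kappa}>L\Big).$$
Choose $L$ large and then $\tau$ small.
\qed

\subsection{Proof of Lemma \ref{l:mart}}\label{ss:mart}
Fix $T$ and write $X_m=X_m(\cdot,x)$. By \eqref{e:energy}, the event
$\{\sup_{[0,T]}|X_m|^2+\int_0^T|X_m|_1^2dt\le L\}$ has probability at least $1-C/L$.
On this event, by \eqref{e:B}, $X_m-QW$ is Lipschitz in time with values in
$H_{-3}$, with constant $C(1+L)$. The processes $W$ and $QW$ are continuous in
$H_{-3}$ and do not depend on $m$. The Arzel\`a--Ascoli theorem and the inequality
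$|u|\le|u|_1^{3/4}|u|_{-3}^{1/4}$ now show that the laws of $X_m$ are tight in
$C([0,T];H_{-3})\cap L^2(0,T;H)$.

By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies of
$(X_m,W,QW)$ which converge almost surely for every $T$: the first component in the
space just named, the other two in $C([0,T];H_{-3})$. The law of $(W,QW)$ is fixed,
and the independence of future increments of $W$ from the past of the triple is
preserved in the limit. So the limit has the form $(X,W,QW)$, with $W$ a
cylindrical Brownian motion for the filtration of the triple. By Fatou's lemma, $X$
satisfies \eqref{e:energy}.

By \eqref{e:B}, $AX_m+B(X_m)\to AX+B(X)$ in $L^1(0,T;H_{-3})$ almost surely.
Finally,
$$\int_0^T|B(X_m)-B_m(X_m)|_{-3}\,dt\le C\sup_{[0,T]}|X_m|^2
\int_0^T1_{\{\|X_m(t)\|>m\}}\,dt,$$
which tends to $0$ in probability by \eqref{e:energy} and Lemma \ref{l:occ}. Hence
$X$ satisfies \eqref{e:NS}.
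\qed

\end{document}
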